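# Liveness under causal rollback: a fully abstract model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mezzina and Koutavas characterised the liveness (should-testing) preorder of CCS with rollback, assuming that a rollback undoes every later step. They left open the causal case, in which it undoes only the causal consequences of the chosen step. We give a fully abstract model for the causal case, covering the whole calculus, and derive a decision procedure for a class of finite systems. We also answer their open question negatively: the property on which their proof rests fails under causal rollback. Moreover, no model that backtracks only a bounded number of times is sound.

## 1. Known results and what is new

A system *passes* a test if success remains reachable from every reachable state of their composition. The liveness preorder relates $M$ to $N$ if $N$ passes every test that $M$ passes.

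Without reversibility, Rensink and Vogler [4] characterised this preorder by tree failures and proved it decidable for finite-state systems. Ware and Malik [5] gave a state-based algorithm.

With reversibility, the best result I know is Theorem 4 of Mezzina and Koutavas [1]. For $\mathrm{CCS_{roll}}$ with **totally ordered** reductions, the liveness preorder $\sqsubseteq_{\rm tot}$ is reverse inclusion of forward-only tree refusals. The proof uses their *Property 2*:

> If a state that cannot reach success is reachable, then there is such a state all of whose reachable states are reachable from it by forward steps alone.

The standard notion of reversibility for concurrency is instead **causal** [2, 3]. The safety theory of [1] carries over to it, as its authors observe. For liveness, they leave open whether Property 2 holds under controlled causal rollback. Later behavioural theories of causal reversibility [6–8] concern bisimilarities under uncontrolled reversibility, where should-testing collapses to may-testing.

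Write $\sqsubseteq$ for the liveness preorder of $\mathrm{CCS_{roll}}$ with causal rollback. Section 3 defines a refusal set $\mathsf{Ref}(M)$ from a transition system on the histories of $M$.

**Theorem A (full abstraction).** $M\sqsubseteq N$ if and only if $\mathsf{Ref}(N)\subseteq\mathsf{Ref}(M)$.

Systems and tests may use recursion, restriction, infinite sums and rollback. The only assumption is that $M$ and $N$ have countably many free names and leave infinitely many names unused.

**Theorem B (decidability).** Let $M,N$ be recursion-free, with finite sums and $n$ prefixes in total. Suppose there is no name $a$ such that both $a$ and $\bar a$ occur among their free prefixes. Then $M\sqsubseteq N$ is decidable in time $2^{2^{O(n^2)}}$.

The tests in Theorem B are unrestricted, as is communication on restricted names. I do not know whether the condition on free prefixes can be dropped.

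**Theorem C (unbounded backtracking is necessary).**

1. Property 2 fails under causal rollback.
2. For every $d$, there are two finite rollback-free processes that are history-preserving bisimilar with $d$ backtracking moves, yet are separated by one fixed finite test.
3. On rollback-free processes, $\sqsubseteq$ is strictly finer than $\sqsubseteq_{\rm tot}$.

Closing refusals under residuals is an idea of [4]. Keeping pending offers in the state resembles the treatment of asynchrony in [10]. The main new construction, in Sections 5 and 6, lets a test remember that a rollback has happened, although the rollback erases the steps that triggered it.

## 2. The calculus with causal rollback

The syntax is that of [1]:

$$P::=\textstyle\sum_{i\in I}\alpha_i(\gamma).P_i\ \mid\ P\parallel P\ \mid\ \nu a.P\ \mid\ \mathtt{rec}Y(\gamma).P\ \mid\ Y\ \mid\ \mathtt{rl}\langle\iota\rangle .$$

Here $\alpha$ is a name or $\tau$, and $\iota$ is a key or a key variable. Unused binders $\gamma$ and trailing $0$s are omitted. Systems and tests are closed terms without keys. Tests may also contain a summand $\omega$, which is never executed.

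### Histories

A *thread* is an occurrence of a sum, a recursion or a term $\mathtt{rl}\langle k\rangle$. After restricted names are replaced by fresh private names, a process is a finite parallel composition of threads.

A *step* has a fresh key $k$ and is of one of two kinds.

- A $\tau$-step executes a $\tau$-prefix, unfolds a recursion, or synchronises two threads.
- A *visible* step executes one prefix on a non-private name.

A step consumes the threads involved and produces the threads of their continuations, with $k$ substituted for $\gamma$. We identify steps with their keys.

A *history* $h$ is the set of steps of a finite forward execution. Its causal order $<_h$ is generated by: $k<_h l$ if $l$ consumes a thread produced by $k$. A thread is *current* in $h$ if it is initial or produced in $h$, and is not consumed in $h$. A history *displays* $\omega$ if a current thread has the summand $\omega$. We write ${\uparrow}k$ for the set of elements $\ge k$ in a poset.

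**Fact 1.** Every linear extension of $<_h$ is an execution. Hence every down-closed subset of $h$ is a history, from which $h$ is reachable by forward steps.

Indeed, a step can be executed once its threads have been produced, and no two steps of $h$ consume the same thread.

The *states* of $M\parallel T$ are its histories consisting of $\tau$-steps. A *move* either adds a $\tau$-step, or removes ${\uparrow}k$ when $\mathtt{rl}\langle k\rangle$ is current. This is the rollback discipline of [2]. The semantics of [1] differs only in that it removes $k$ and all steps executed after $k$.

Every state is reachable from the empty one. So $M$ passes $T$ if and only if every state of $M\parallel T$ can reach a state that displays $\omega$.

### Splitting a state

Fix a countable set $\Sigma$ containing the free prefixes of the systems being compared, with infinitely many names outside $\Sigma\cup\bar\Sigma$. Use positive integers as keys of visible steps. Use two further disjoint countably infinite pools for the $\tau$-steps of systems and of tests.

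If $a,\bar a\in\Sigma$, two test threads that are waiting for the system may instead synchronise with each other. We record this by a *link*: two visible steps labelled $a$ and $\bar a$, which are added and removed together. A *record* of $M$ is a history of $M$ together with finitely many disjoint links. The ends of links have their own keys, consume nothing in $M$, and are isolated in $<_h$.

A *test history* is a history of $T$ in which:

- every visible step executes a prefix $\bar a$ with $a\in\Sigma$, and we label that step $a$;
- no step synchronises a pair $a,\bar a\in\Sigma$.

Let $X$ be a finite poset labelled in $\Sigma\cup\{\tau\}$, for example a test history. A record $h$ *matches* $X$ if both of the following hold.

- They have the same visible elements, with the same labels, and no other common elements.
- The relation ${<_h}\cup{<_X}$ is acyclic after the two ends of each link are identified.

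In that case, $\mathrm{cl}(K)$ is the least superset of $K$ that is closed upwards under both orders and contains both ends of every link it meets.

A *pair* $(h,H)$ consists of a record of $M$ and a test history that it matches. Pairs have two kinds of move.

- **(P1)** Add a $\tau$-step to one side, or add a visible step or a link to both sides, so that the result is a pair.
- **(P2)** If $\mathtt{rl}\langle k\rangle$ is current on either side, remove $\mathrm{cl}(k)$ from both.

**Lemma 2.** Up to renaming of keys, pairs and their moves are the states of $M\parallel T$ and their moves. If one pair is contained in another, the larger is reachable from the smaller by (P1).

*Proof.* Given a state, split each synchronisation between $M$ and $T$ into its two halves, keeping the key. Split each synchronisation of $T$ with itself on $a,\bar a\in\Sigma$ into a link. The result is a pair.

Conversely, given a pair, take a linear extension of the combined order with links identified. By Fact 1 it executes both sides, so it executes the fused steps in $M\parallel T$.

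These constructions are mutually inverse and preserve current threads. The causal order of the state is the transitive closure of the combined order. Hence the moves correspond. For the last claim, add the missing steps along a linear extension. ∎

## 3. The model

A *tag* is a key or a finite set of keys. Tags serve only as identifiers.

A *frame* $F$ is a finite poset of visible keys, called *offers*. Each offer has a label in $\Sigma$ and a finite set of tags. Let $F_j$ be the upward closure of the set of offers with tag $j$.

A record $h$ *fits* $F$ if it matches a down-closed subset of $F$. The offers in that subset are *taken*, and the others are *pending*. For $K\subseteq h$, put $h\ominus K=h\setminus\mathrm{cl}(K)$. This record again fits $F$.

A *mode* is $\mu=(F,j)$, where $j$ is either a tag, called the *armed* tag, or $\bot$. A *position* of $M$ is $(h,\mu)$, where $h$ is a record of $M$ that fits $F$. Every mode has the position $(\emptyset,\mu)$.

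*Silent moves* keep the mode and change the record.

- **(S1)** Add a step or a link, provided the result fits $F$.
- **(S2)** If $\mathtt{rl}\langle k\rangle$ is current in $h$, pass to $h\ominus\{k\}$.
- **(S3)** If $j$ is armed and no offer is pending, pass to $h\ominus F_j$.

The observable moves are labelled by the following *letters*.

| Letter | Change of mode | Condition | New record |
|---|---|---|---|
| $\mathsf{offer}\ p$ | $(F,\bot)\to(F+p,\bot)$ | none | $h$ |
| $\mathsf{drop}\ p$ | $(F,\bot)\to(F\setminus{\uparrow}p,\bot)$ | $p$ is pending | $h$ |
| $\mathsf{arm}\ j$ | $(F,\bot)\to(F,j)$ | none | $h$ |
| $\mathsf{disarm}$ | $(F,j)\to(F,\bot)$ | none | $h$ |
| $\mathsf{fire}$ | $(F,j)\to(F\setminus F_j,\bot)$ | no offer is pending | $h\ominus F_j$ |

In the table $j\neq\bot$. The letter $\mathsf{offer}\ p$ adds a new maximal offer and specifies its key, label, tags and predecessors. There are countably many letters.

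An *experiment from* $\mu$ is a finite word $w$ of letters whose changes of mode apply in sequence to $\mu$. The resulting mode is $\mu w$. The experiment is a *trace* of a position if the position can perform it, with silent moves interspersed. A position *refuses* a set $V$ of experiments if it has no trace in $V$.

Let $\mathrm{pref}(V)$ be the set of prefixes of words in $V$, and let $u^{-1}V=\{w:uw\in V\}$.

**Definition.** $\mathsf{Ref}(M)$ consists of all $(\mu,V)$ such that $V$ is a nonempty set of experiments from $\mu$ and, for some $u\in\mathrm{pref}(V)$, some position of $M$ with mode $\mu u$ refuses $u^{-1}V$.

For example, take unordered offers $p,q$ labelled $a,b$, where only $p$ has tag $j$. When both are taken, $a.b$ has the trace $\mathsf{arm}\,j\cdot\mathsf{fire}\cdot\mathsf{drop}\,q$, whereas $a\parallel b$ does not.

## 4. From tests to refusals

Call a mode *$n$-small* if:

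- its offers lie in $B=\{1,\dots,n\}$;
- each offer $p$ has exactly the tags $\{J\subseteq B:p\in J\}$;
- its armed tag, if any, is a subset of $B$.

An experiment is $n$-small if it visits only such modes. The *bounded case* is the situation in which $\Sigma$ contains no complementary pair and every history of $M$ or $N$ has at most $n$ visible steps.

**Proposition 3.** Suppose $M$ passes $T$ and $N$ does not. Then some position of $N$, with mode $\mu$, refuses a nonempty set $V$ of experiments from $\mu$ such that $(\mu,V)\notin\mathsf{Ref}(M)$. In the bounded case, $\mu$ and the words of $V$ can be chosen $n$-small.

We translate $T$ into an automaton that reads experiments. For a test history $H$, let $F(H)$ be the poset of its visible steps. Assign tags to its offers, and a tag $j(H,k)$ to each $k\in H$, as follows.

- In general, give $p$ the tags $\{k:k\le_H p\}$, and put $j(H,k)=k$.
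- In the bounded case, use only histories whose visible keys lie in $B$. Give $p$ the tags $\{J\subseteq B:p\in J\}$, and put $j(H,k)=F(H)\cap{\uparrow}k$.

In both cases, an offer keeps its tags as long as it remains in the history, and

$$F(H)_{j(H,k)}=F(H)\cap{\uparrow}k. \tag{1}$$

Also put $j(H,\omega)=\emptyset$, a tag that none of these offers carries.

The automaton has the following states:

- each test history $H$, with mode $(F(H),\bot)$;
- each $[H,k]$, with mode $(F(H),j(H,k))$, where either $\mathtt{rl}\langle k\rangle$ is current in $H$, or $k=\omega$ and $H$ displays $\omega$;
- one accepting state $\top$.

It may extend $H$ by a $\tau$-step while reading nothing, or by a visible step $p$ while reading $\mathsf{offer}\ p$. Its other transitions are

$$H\xrightarrow{\mathsf{drop}\,p}H\setminus{\uparrow}p,\qquad H\xrightarrow{\mathsf{arm}\,j(H,k)}[H,k]\xrightarrow{\mathsf{disarm}}H,$$

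$$[H,k]\xrightarrow{\mathsf{fire}}H\setminus{\uparrow}k\quad(k\ne\omega),\qquad [H,\omega]\xrightarrow{\mathsf{fire}}\top .$$

By (1), the modes change as the table prescribes. Let $L(A)$ be the language accepted from state $A$.

If $h$ fits $F(H)$, let $H|h$ be $H$ with the upward closure of the pending offers removed. Its visible steps are exactly the taken offers. The order of $H$ on visible steps is that of $F(H)$, so $(h,H|h)$ is a pair. For the same reason, closures computed in this pair and closures computed with $F(H)$ agree on $h$.

**Lemma 4.** Let $A$ be $H$ or $[H,k]$, and let $(h,\mu)$ be a position whose mode is that of $A$. This position has a trace in $L(A)$ if and only if the pair $(h,H|h)$ can reach a pair that displays $\omega$.

*Proof.* (⇒) Run the position and the automaton together along an accepted trace. We check that after each move the new pair $(h',H'|h')$ is reachable from the old one.

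- A move (S1), or an extension of $H$, can only enlarge the pair. Lemma 2 applies.
- The letters $\mathsf{drop}$, $\mathsf{arm}$ and $\mathsf{disarm}$ leave the pair unchanged.
- A move (S2) is a move (P2).
- Consider (S3) or $\mathsf{fire}$ at $[H,k]$ with $k\ne\omega$. No offer is pending, so $H|h=H$, and $\mathtt{rl}\langle k\rangle$ is current. By (1), move (P2) leads to $(h',(H\setminus{\uparrow}k)|h')$, where $h'=h\ominus F(H)_{j(H,k)}$. For $\mathsf{fire}$ this is the required pair. For (S3) it is contained in the required pair $(h',H|h')$, and Lemma 2 applies.
- At $[H,\omega]$, move (S3) changes nothing.

The last letter is $\mathsf{fire}$ at some $[H,\omega]$. At that moment $H|h=H$, which displays $\omega$.

(⇐) First drop all pending offers, after disarming if necessary. The automaton is then at $H|h$. Now follow the given run of pairs, keeping the automaton at the current test history with no offer pending.

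- A $\tau$-step is a silent move of the position or of the automaton.
- A visible step is one letter $\mathsf{offer}$ followed by (S1). A link is two such letters followed by (S1).
- A rollback by the system is (S2), followed by dropping all pending offers.
- A rollback of $k$ by the test is $\mathsf{arm}\,j(H,k)\cdot\mathsf{fire}$, followed by dropping all pending offers.

In the bounded case there are no links and never more than $n$ visible steps, so each new visible key can be chosen in $B$. When $\omega$ is displayed, finish with $\mathsf{arm}\,\emptyset\cdot\mathsf{fire}$. ∎

*Proof of Proposition 3.* Choose a pair $(h,H)$ of $N$ and $T$ that cannot reach $\omega$. In the bounded case, rename its visible keys into $B$. Put $\mu=(F(H),\bot)$ and $V=L(H)$. By Lemma 4, $(h,\mu)$ refuses $V$.

Since $M$ passes $T$, Lemma 4 also gives:

> (†) For every automaton state $A\ne\top$, every position of $M$ with the mode of $A$ has a trace in $L(A)$.

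Applied to $(\emptyset,\mu)$, this shows $V\neq\emptyset$. Now let $u\in\mathrm{pref}(V)$. Then $u$ leads from $H$ to some state $A$, and $L(A)\subseteq u^{-1}V$. If $A=\top$, then $u^{-1}V$ contains the empty word. Otherwise $A$ has mode $\mu u$ and (†) applies. In either case, no position of $M$ with mode $\mu u$ refuses $u^{-1}V$. ∎

## 5. Tests with irreversible control

To turn refusals back into tests, we use an intermediate language.

A *script* is a finite poset of *events* labelled in $\Sigma\cup\{\tau\}$, in which some events $e$ have a *target* $\rho(e)<e$.

A *director* is a countable rooted tree with a script $S_q$ at each node $q$. Some leaves are *successful*. An edge $q\to q'$ may have a *guard* $e\in S_q$. The script $S_{q'}$ contains $S_q\setminus{\uparrow}e$ as a down-closed subscript, or all of $S_q$ if there is no guard. Its remaining events are *introduced at* $q'$. The events of the root are introduced at the root. No event is introduced twice.

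A *configuration* for $M$ is $(q,h,X)$, where $X\subseteq S_q$ is down-closed and $h$ is a record of $M$ that matches $X$. Here events serve as keys. There are three kinds of move.

- **(D1)** Add a $\tau$-step to $h$, a $\tau$-event to $X$, or a visible step or link to both, so that the result is a configuration.
- **(D2)** Remove $\mathrm{cl}(k)$ from $h$ and $X$, where either $\mathtt{rl}\langle k\rangle$ is current in $h$, or $k=\rho(e)$ for some $e\in X$.
- **(D3)** Follow an edge whose guard, if it has one, is **not** in $X$.

Every configuration is reachable from $(\text{root},\emptyset,\emptyset)$: descend the tree with $X=\emptyset$, then use (D1).

**Lemma 5.** For every director there is a test $T$ such that a system $M$ with free prefixes in $\Sigma$ passes $T$ if and only if every configuration for $M$ can reach a successful leaf.

*Proof.* Choose names $s_q,d_e,u_e,z_e$ outside $\Sigma\cup\bar\Sigma$, pairwise distinct and non-complementary. Let $\alpha_e$ be $\tau$ if $e$ is labelled $\tau$, and $\bar a$ if $e$ is labelled $a$. For an event $e$ with strict predecessors $e_1,\dots,e_r$, define

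$$\begin{aligned}
E_e&=z_e+\tau(\delta).W_0,\\
W_{i-1}&=d_{e_i}.W_i+\tau.\mathtt{rl}\langle\delta\rangle\qquad(1\le i\le r),\\
W_r&=\alpha_e(\gamma).R_e+\tau.\mathtt{rl}\langle\delta\rangle,\\
R_e&=\mathtt{rec}Z.(\overline{d_e}\parallel Z)\ \parallel\ u_e.\mathtt{rl}\langle\gamma\rangle\ \parallel\ \overline{u_{\rho(e)}}.
\end{aligned}$$

The last component of $R_e$ is omitted if $e$ has no target.

Let $\mathit{New}_q$ be the parallel composition of $\overline{s_q}$ and the terms $E_e$ for the events introduced at $q$. Let $\pi_{q'}$ be $\overline{z_e}$ if the edge into $q'$ has guard $e$, and $\tau$ if it has no guard. Put

$$T=\mathit{New}_{\rm root}\parallel\mathtt{rec}Y.\sum_q s_q.G_q,$$

where $G_q=\omega$ for successful $q$, and otherwise

$$G_q=\sum_{q\to q'}\pi_{q'}.(\mathit{New}_{q'}\parallel Y).$$

Consider a pair $(h,H)$ of $M$ and $T$. The unfoldings of $Y$, the synchronisations on names $s_q$, and the steps on prefixes $\pi_{q'}$ are *control steps*. The step on $\alpha_e$ is the *main step* of $e$. The step on $\tau(\delta)$ and the other steps of the threads $W_i$ are the *preparations* of $e$. Every visible step of $H$ is a main step.

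*(i) Control is irreversible.* Control steps consume only initial threads and threads produced by control steps. No $\mathtt{rl}$ mentions their keys. So they are never undone, and they trace a path from the root to some node $q$.

*(ii) Main steps are ordered as in the script.* The main step of $e$ needs a token $\overline{d_{e_i}}$ from each predecessor, so it lies causally after their main steps.

Conversely, a causal chain in $H$ that leaves the main step of $e$ passes through $R_e$. A synchronisation on a name $u_f$ produces no thread that can be consumed. A synchronisation on $d_e$ produces only $0$ and the next thread $W_i$ of some event $f>e$. From there the chain can continue only through preparations of $f$ and the main step of $f$. By induction, there are no other dependencies between main steps.

Let $X$ be the set of events whose main steps are in $H$. If $e$ has served as a guard, then a control step has consumed $E_e$, so neither $e$ nor any event above it is in $X$. Hence $X$ is a down-closed subset of $S_q$. After naming main steps by their events, $\phi(h,H)=(q,h,X)$ is a configuration. Closures in $(h,H)$ restrict to closures in $(h,X)$.

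*(iii) Every move of a pair either preserves $\phi$ or induces a move of configurations.*

- System steps and main steps induce (D1).
- A step on $\pi_{q'}$ induces (D3). If it has guard $e$, it consumes $E_e$, so $e\notin X$.
- All other forward steps preserve $\phi$.
- A rollback by the system induces (D2).
- The thread $\mathtt{rl}\langle\delta\rangle$ of $e$ is current only when $e\notin X$. It removes only preparations of $e$, so it preserves $\phi$.
- The thread $\mathtt{rl}\langle\gamma\rangle$ of $e$ is current only when some $f\in X$ has target $e$. It induces (D2).

*(iv) Every move of $\phi(h,H)$ is induced by a sequence of moves of $(h,H)$.* The control can advance to $G_q$ without changing $\phi$.

For $e\in S_q\setminus X$, the code of $e$ is at $E_e$, at some $W_i$, or at $\mathtt{rl}\langle\delta\rangle$. So it can return to $E_e$ without changing $\phi$. From there it can serve as a guard. Alternatively, if all its predecessors are in $X$, it can collect their tokens and reach $W_r$. This gives (D3) and (D1).

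If $f\in X$ has target $e$, then $e\in X$. Either the unique input on $u_e$ has already been executed, or it can synchronise with the output of $f$. So the rollback of $e$ is available. Rollbacks by the system are available directly. This gives (D2).

By (iv), $\phi$ is onto. A pair displays $\omega$ only at a successful node, and at such a node it can always reach $\omega$. Together with (iii) and (iv), this proves the lemma. ∎

## 6. From refusals to tests

**Proposition 6.** For every nonempty set $V$ of experiments from $\mu$, there is a test $T_{\mu,V}$ such that a system $M$ with free prefixes in $\Sigma$ fails $T_{\mu,V}$ if and only if $(\mu,V)\in\mathsf{Ref}(M)$.

A director can check only that an event is absent. Absence proves that a rollback has happened, provided the event was known to be present earlier. We maintain that knowledge with an event called the *baton*. It can be removed only after the next baton and all the other events we rely on are present.

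*Proof.* We build a director and apply Lemma 5. It has:

- a *plain* node $u$ for each $u\in\mathrm{pref}(V)$, the empty word being the root;
- an *intermediate* node $\widehat{ux}$ and edges $u\to\widehat{ux}\to ux$, for each $ux\in\mathrm{pref}(V)$ with $x$ a letter;
- an unguarded edge from each $u\in V$ to a successful leaf, introducing no events.

Let $I_u$ be the finite set of tags that occur, on offers or as armed tags, in the modes $\mu u'$ for prefixes $u'$ of $u$. If $\mu u=(F,j)$, the script at $u$ consists of:

- the offers of $F$, ordered as in $F$, where a key that is offered again after removal gets a new event;
- for each $i\in I_u$, a minimal $\tau$-event $c_i$, called a *checkpoint*, such that the offers above $c_i$ are exactly $F_i$;
- an isolated $\tau$-event $g$, the baton;
- if $j\ne\bot$, a $\tau$-event $t$, the *trigger*, which lies above $c_j$ and all offers and has target $c_j$.

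The edge $u\to\widehat{ux}$ has the following guard.

| $x$ | $\mathsf{offer}\ p$ | $\mathsf{arm}\ j$ | $\mathsf{drop}\ p$ | $\mathsf{disarm}$ | $\mathsf{fire}$ |
|---|---|---|---|---|---|
| guard | none | none | $p$ | $t$ | $c_j$ |

This edge introduces:

- every missing checkpoint for $I_{ux}$, including a new $c_j$ after $\mathsf{fire}$;
- a new baton $g'$;
- a $\tau$-event $v$ that lies above $g$, $g'$ and all checkpoints, and has target $g$.

No surviving offer carries the tag of a new checkpoint. So no new event has to lie below an old one.

The edge $\widehat{ux}\to ux$ has guard $g$, so it deletes $g$ and $v$. It introduces the new offer if $x$ is an $\mathsf{offer}$, and the trigger if $x$ is an $\mathsf{arm}$. The baton at $ux$ is $g'$. This gives the prescribed script at $ux$.

We use two observations. First, checkpoints and batons are minimal $\tau$-events, so (D2) removes one only when it is the target. Second, the trigger's rollback is available only if all offers are taken, and it changes $h$ to $h\ominus F_j$.

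**Suppose $(\mu,V)\in\mathsf{Ref}(M)$.** Let $u_0\in\mathrm{pref}(V)$, and let $m=(h_0,\mu u_0)$ refuse $u_0^{-1}V$. Start from $(u_0,h_0,X_0)$, where $X_0$ consists of the taken offers, all checkpoints and the baton.

Write $m\overset{w}{\Rightarrow}h$ if $m$ can perform $w$ and end with record $h$. We claim that every configuration $(q,h,X)$ reachable from this start, with $q=u_0w$ or $q=\widehat{u_0w}$, satisfies the following.

1. $m\overset{w}{\Rightarrow}h$.
2. At a plain node, $X$ contains the baton and all checkpoints, except possibly $c_j$ for the armed tag $j$. If that $c_j$ is absent, then also $m\overset{w\cdot\mathsf{fire}}{\Longrightarrow}h$.
3. At an intermediate node, either $g\in X$, or $X$ contains $g'$ and all checkpoints.

These hold at the start. We check the four kinds of move.

*Moves at a plain node.* Every change of $h$ is a move (S1), (S2) or (S3), so 1 is preserved. The only target is $c_j$, so the first part of 2 is preserved. When $c_j$ is removed, the change of $h$ is also a legal $\mathsf{fire}$. While $c_j$ stays absent, the trigger and all offers in $F_j$ stay outside $X$. Every change of $h$ during that time is therefore also a silent move in mode $(F\setminus F_j,\bot)$. This preserves the second part of 2.

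*Edges from a plain node to an intermediate node.* The letters $\mathsf{offer}$, $\mathsf{arm}$ and $\mathsf{disarm}$ have no condition. For $\mathsf{drop}\ p$, the guard ensures that $p$ is pending. For $\mathsf{fire}$, the guard ensures $c_j\notin X$, and we use 2. So 1 holds at the new node. Since $g\in X$, so does 3.

*Moves at an intermediate node $\widehat{ux}$.* There is no trigger, and the offers in the script form a down-closed part of the frame of $\mu ux$. So every change of $h$ is (S1) or (S2) in that mode, which preserves 1. The only target is $g$. It is removed only when $v\in X$, and then $g'$ and all checkpoints are in $X$. None of these can be removed at this node, which preserves 3.

*Edges leaving an intermediate node.* The guard gives $g\notin X$, so 3 yields 2 at the next node. The record is unchanged.

This proves the claim. If a node $u_0w\in V$ were reached, then by 1 the word $w\in u_0^{-1}V$ would be a trace of $m$. So no successful leaf is reachable, and $M$ fails the test.

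**Suppose $(\mu,V)\notin\mathsf{Ref}(M)$.** We show that every configuration can reach a successful leaf.

An intermediate node can always be crossed without changing $h$. Add whichever of the checkpoints, $g$, $g'$ and $v$ are missing, roll back $g$, and follow the edge. On arrival, $X$ contains no trigger. At a plain node whose trigger is in $X$, its rollback removes it. So it suffices to consider configurations $(u,h,X)$ at plain nodes with no trigger in $X$.

By assumption, $(h,\mu u)$ has a trace $w\in u^{-1}V$. Simulate a run of $w$ as follows.

- For (S1), add any missing checkpoints and then use (D1).
- For (S2), use (D2).
- For (S3), add any missing checkpoints and the trigger, then roll back $c_j$.
- For $\mathsf{fire}$, act as for (S3) and then follow its edge. Its guard $c_j$ is now absent.
- For any other letter, follow its edge directly. Its guard, if any, is a pending offer or the trigger, so it is absent.

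After each letter, cross the intermediate node. After each simulated move there is again no trigger in $X$. We arrive at $uw\in V$, and then at a successful leaf. So $M$ passes the test. ∎

**Proof of Theorem A.** Suppose $M\sqsubseteq N$ and $(\mu,V)\in\mathsf{Ref}(N)$. By Proposition 6, $N$ fails $T_{\mu,V}$. Hence so does $M$, and $(\mu,V)\in\mathsf{Ref}(M)$. Conversely, if $M\not\sqsubseteq N$, Proposition 3 gives an element of $\mathsf{Ref}(N)\setminus\mathsf{Ref}(M)$. ∎

## 7. Proof of Theorem B

Take $\Sigma$ to be the set of free prefixes of $M$ and $N$. We are then in the bounded case. In this section all modes and experiments are $n$-small. By Proposition 3 and Theorem A, $M\not\sqsubseteq N$ is equivalent to:

> (∗) Some position of $N$, with mode $\mu$, refuses a nonempty $V$ with $(\mu,V)\notin\mathsf{Ref}(M)$.

There are $2^{O(n^2)}$ modes and letters. Without recursion, each prefix occurrence is executed at most once in a history. Up to renaming of private names and $\tau$-keys, a history is therefore determined by the executed prefixes, their pairing and the visible keys. So each system has $2^{O(n^2)}$ positions, and their moves can be computed in time $2^{O(n^2)}$.

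We decide (∗) by a fixed point over sets of positions, in the style of [5]. A *belief* is $(\mu,Z)$, where $Z$ is a set of positions of $N$ with mode $\mu$ that is closed under silent moves. Let $Z/w$ be the set of positions reachable from $Z$ by $w$.

For a family $\mathcal Z$ of beliefs, let $\Phi(\mathcal Z)$ consist of the beliefs $(\mu,Z)$ such that every position of $M$ with mode $\mu$ has a trace $w$ satisfying

$$Z/w=\emptyset\quad\text{and}\quad(\mu u,Z/u)\in\mathcal Z\ \text{ for every prefix }u\text{ of }w. \tag{2}$$

The map $\Phi$ is monotone. Let $\mathcal Z^*$ be its greatest fixed point. We claim that (∗) holds if and only if $\mathcal Z^*$ contains a belief with $Z\ne\emptyset$.

Suppose (∗) holds, and let $Z$ be the silent closure of the refusing position. Consider the family $\{(\mu u,Z/u):u\in\mathrm{pref}(V)\}$. Each position of $M$ with mode $\mu u$ has a trace $w$ with $uw\in V$, and then $Z/uw=\emptyset$. So the family is contained in its image under $\Phi$, and hence in $\mathcal Z^*$.

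Conversely, let $(\mu,Z)\in\mathcal Z^*$ with $Z\neq\emptyset$. Let $V$ be the set of experiments that satisfy (2) for $\mathcal Z^*$. Every position in $Z$ refuses $V$. The set $V$ is nonempty, because $M$ has the position $(\emptyset,\mu)$. For $u\in\mathrm{pref}(V)$ we have $(\mu u,Z/u)\in\mathcal Z^*=\Phi(\mathcal Z^*)$. So every position of $M$ with mode $\mu u$ has a trace in $u^{-1}V$. This proves (∗).

There are $2^{2^{O(n^2)}}$ beliefs. Evaluating $\Phi$ requires only reachability checks in the product of the positions of $M$ with the beliefs. Iterating $\Phi$ from the family of all beliefs computes $\mathcal Z^*$ within the stated time. ∎

## 8. Proof of Theorem C

### 8.1 Property 2 fails

Consider the term

$$\bar x\parallel\bar y\parallel x(\gamma).(\bar p\parallel q.\mathtt{rl}\langle\gamma\rangle)\parallel y(\delta).p.(\bar q\parallel\mathtt{rl}\langle\delta\rangle)\parallel x(\eta).(\mathtt{rl}\langle\eta\rangle\parallel y.\omega),$$

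whose last component is the test. Let $e_1$ and $e_2$ be the synchronisations that bind $\gamma$ and $\delta$. They are causally independent.

To display $\omega$, the last component must consume both $\bar x$ and $\bar y$, so neither $e_1$ nor $e_2$ can be present. The rollbacks of $\gamma$ and $\delta$ are available only when both $e_1$ and $e_2$ are present, and each removes just one of them. The rollback of $\eta$ removes neither. So a state that contains $e_1$ or $e_2$ cannot reach $\omega$. Every other state can, by running the last component.

From any state that contains $e_1$ or $e_2$, both $\{e_1\}$ and $\{e_2\}$ are reachable. Undo $\eta$ if it is present, complete $e_1$, $e_2$ and the synchronisations on $p$ and $q$, and perform the appropriate rollback. If both states were forward reachable, the starting state would be contained in both, and hence empty. So Property 2 fails.

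The term uses no choice, recursion or output continuations. It can therefore also be read as a term of roll-$\pi$ [2], with empty messages.

### 8.2 Bounded backtracking is not enough

Consider a game on two histories that have the same keys, labels and causal order. It starts from the empty histories of $P$ and $P'$. The attacker adds a step to one history, and the defender must add a step to the other that restores this agreement. At most $d$ times, the attacker may instead delete any up-closed set of keys from both histories.

Write $P\sim_d P'$ if the defender has a strategy that can always answer. The relation $\sim_0$ is strong history-preserving bisimilarity. The idea of bounding backtracking is due to Fröschle and Hildebrandt [9]; here we bound the number of backward moves.

**The processes.** Put $\ell=3d+6$. Let $G$ be the complete bipartite graph between the even and odd numbers in $\{0,\dots,\ell+3\}$. Leave the edge $\{0,1\}$ undirected. Direct every other edge $\{x,y\}$ with $x<y$ as $y\to x$ if $y=x+1$, and as $x\to y$ otherwise. Obtain $G'$ from $G$ by reversing the single arc $\ell\to\ell-1$.

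For even $i$ and odd $j$, define the *colour* $G_{ij}$ to be the name $r$ if $i\to j$, the name $c$ if $j\to i$, and the name $w$ if $(i,j)=(0,1)$. Put

$$P_G=\nu\tilde x.\Big(\sum_{i\text{ even}}a.\overline{x_i}\ \parallel\ \sum_{j\text{ odd}}b.\sum_{i\text{ even}}x_i.G_{ij}\Big),$$

and define $P_{G'}$ in the same way. The fixed test is

$$T_0=\bar a(\gamma).\bar r.\mathtt{rl}\langle\gamma\rangle\parallel\bar b(\delta).\bar c.\mathtt{rl}\langle\delta\rangle\parallel\bar w.\omega .$$

A history *holds* the vertices chosen by its steps on $a$ and $b$. These two steps are causally independent. Once two vertices are held, the process can perform one $\tau$-step followed by the colour of their edge.

**$T_0$ separates them.** If $0$ and $1$ are held, the test can succeed, and it cannot display $\omega$ otherwise. If the ends of an arc are held, the only rollback that can become available releases the tail and keeps the head.

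In $G$, from any state we can either succeed or reach a state that holds exactly one vertex $x$. If $x\ge2$, take $x-1$ and release $x$. Repeating this leads to the edge $\{0,1\}$. So $P_G$ passes $T_0$.

In $G'$, no arc leaves $\{x:x\ge\ell\}$. Once such a vertex is held, some such vertex is held forever. So $P_{G'}$ fails $T_0$.

**They satisfy $P_G\sim_dP_{G'}$.** Write $x\approx_e y$ if $x,y$ have the same parity, and either $x=y$ or both are at least $3e+2$. Note that ${\approx_{e+1}}\subseteq{\approx_e}$.

*Claim.* Let $e\le d$ and $x\approx_{e+1}y$. For every $z$ of the opposite parity, there is $z'\approx_e z$ such that $\{x,z\}$ in one graph has the same colour as $\{y,z'\}$ in the other.

There are three cases.

- If $x=y<3e+5$, then $x<\ell-1$. The two graphs agree on the edges at $x$, so take $z'=z$.
- If $x,y\ge3e+5$ and $z<3e+2$, take $z'=z$. Both arcs leave $z$.
- If $x,y\ge3e+5$ and $z\ge3e+2$, we need only match the direction of the arc. In both graphs, $y$ has the in-neighbour $y-3$. It has the out-neighbour $y-1$ if $y\ne\ell$, and $\ell+3$ if $y=\ell$. All these vertices are at least $3e+2$.

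With $e$ backward moves remaining, the defender maintains the following invariant.

- If each side holds one vertex, the two vertices are related by $\approx_{e+1}$.
- If each side holds two vertices, corresponding vertices are related by $\approx_e$, and the two edges have the same colour.

The defender copies a first vertex and answers a second vertex by the claim. The remaining steps can be copied because the colours agree. A backward move lowers $e$ by one and so preserves the invariant.

This proves part 2. Consequently, no model that is invariant under some $\sim_d$ is sound for $\sqsubseteq$.

### 8.3 Comparison with total rollback

For a rollback-free process $P$, the rollback traces of [1] are empty. So $(t;V;W)$, where $\epsilon\notin W$, is a tree refusal of $P$ in the sense of [1] exactly when:

> (‡) $P$ can perform the weak trace $t$ and become a process that has no weak trace in $W$.

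By [1, Theorem 4], $P\sqsubseteq_{\rm tot}Q$ holds if every tree refusal of $Q$ is one of $P$.

Following the characteristic tests of [1], define

$$U_\epsilon=\tau(\gamma).\Big(\mathtt{rl}\langle\gamma\rangle\parallel\sum_{s\in W}\bar s.\omega\Big),\qquad U_{as}=\tau.\omega+\bar a.U_s .$$

Under causal rollback, $P$ fails $U_t$ exactly when (‡) holds. To see this, first suppose (‡) holds. Run its witness and stop with the test at $U_\epsilon$. No step of that state can ever be undone, and no word of $W$ can follow it, so $\omega$ is unreachable.

Now suppose (‡) fails. From any state, either success is at most one step away, or the test can be brought to $U_\epsilon$ by at most one rollback. In the second case the history of $P$ is an execution with weak trace $t$. It can therefore be continued by a word of $W$, which leads to $\omega$.

Hence $P\sqsubseteq Q$ implies $P\sqsubseteq_{\rm tot}Q$ for rollback-free processes. The inclusion is strict: $P_G$ and $P_{G'}$ are strongly bisimilar, so they have the same tree refusals, but $P_G\not\sqsubseteq P_{G'}$. ∎
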